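\documentclass{article}
\usepackage{amssymb,amsmath,amsthm}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\mf}{\mathfrak}
\newcommand{\ep}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\cone}{\operatorname{cone}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\begin{document}
\title{Coisotropic and Polar actions on compact K\"ahler manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We determine which coisotropic actions on compact K\"ahler manifolds are polar for some invariant K\"ahler metric, and in which K\"ahler classes. No homogeneity or curvature condition is imposed. All such actions are built from symmetric spaces and five families of rank one.
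\end{abstract}

\section{Introduction and Preliminaries}

This paper classifies the polar actions with totally real sections on compact K\"ahler manifolds.

Throughout, a compact connected Lie group $K$ acts by holomorphic isometries on a compact connected K\"ahler manifold $(M,g,J,\omega)$, with an equivariant moment map $\mu$. The action is {\em coisotropic} if its principal orbits are coisotropic. By \cite{HW} this happens exactly when $M$ is a projective spherical variety for $G=K^\C$. The action is {\em polar} if a complete connected immersed submanifold, called a {\em section}, meets all orbits and always does so orthogonally. A polar action is coisotropic if and only if its sections are totally real.

Podest\`a and Thorbergsson \cite{PT} proved that polar actions on irreducible compact homogeneous K\"ahler manifolds are coisotropic. They observed that the proof also covers simply connected projective manifolds which are not diffeomorphic to a product of K\"ahler manifolds. The converse fails, and the problem is to decide which coisotropic actions are polar. This was settled for the symmetric metric on quadrics in \cite{PT}, on complex Grassmannians by Biliotti and Gori \cite{BG}, and on the remaining irreducible compact Hermitian symmetric spaces by Biliotti \cite{Bi}; see also \cite{KL,Te}. For general K\"ahler metrics, toric actions are polar \cite{PT}, and so are actions of cohomogeneity one. A related condition on the principal isotropy group is studied in \cite{GP}. We solve the problem for all $M$.

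Let $G/H$ be the open orbit and $B$ a Borel subgroup. Let $\Delta$ be the set of $B$-stable prime divisors of $M$; those which are not $G$-stable are the {\em colors}. Let $\bar H$ be the subgroup of $N_G(H)$ which preserves every color. We call $G/H$ {\em of polar type} if
\[
G/\bar H\cong G\times_Q(\Omega_1\times\dots\times\Omega_s),\qquad s\ge0,
\]
where $Q$ is a parabolic subgroup acting through a semisimple quotient $G_1\times\dots\times G_s$, and each $\Omega_i=G_i/H_i$ is an irreducible symmetric space or one of the rank one spaces of Table 1.
\begin{center}{\bf Table 1}\end{center}
\[
\begin{array}{|c|c|c|c|}\hline
n.&\mf g_i&\mf h_i&{\rm conditions}\\ \hline\hline
1&\mf{so}(7)&\mf g_2&\\ \hline
2&\mf g_2&\mf{sl}(3)&\\ \hline
3&\mf{so}(2n+1)&\mf{gl}(n)\ltimes\Lambda^2\C^n&n\ge2\\ \hline
4&\mf{sp}(2n)&\mf b+\mf{sp}(2n-2)&n\ge3,\ \mf b\text{ Borel in }\mf{sl}(2)\\ \hline
5&\mf g_2&\mf{gl}(2)\ltimes(\C+\C^2)&\\ \hline
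\end{array}
\]
The colors of $\Omega_i$ define a subset $\Delta_i\subseteq\Delta$. We call $\Omega_i$ {\em marked} if $H_i$ has a character of infinite order. A marked factor has two distinguished colors $D_i^\pm$. Either it is in rows 3--5, and these are its only colors, or it is {\em Hermitian}. In the second case $H_i=Q_i^+\cap Q_i^-$ for opposite parabolic subgroups with abelian unipotent radicals, and $D_i^\pm$ is the preimage of the Schubert divisor of $G_i/Q_i^\pm$.

Let $O$ be a complex $K$-orbit, that is, a closed $G$-orbit. The divisors $D\in\Delta$ not containing $O$ form a basis of $H^2(M,\R)$. Hence we can write uniquely
\[
[\omega]=\sum_{D\in\Delta}\ell_D(O)[D],\qquad \ell_D(O)=0\ \text{ if }D\supseteq O .
\]

\begin{thm}\label{main}
Let $K$ act coisotropically on $M$. The class $[\omega]$ contains a $K$-invariant K\"ahler metric for which the action is polar if and only if $G/H$ is of polar type and every marked factor $\Omega_i$ satisfies one of the following conditions.
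\begin{itemize}
\item[(a)] $\Omega_i$ is Hermitian and $\ell_{D_i^+}(O)=\ell_{D_i^-}(O)$ for every complex orbit $O$.
\item[(b)] As $O$ runs through the complex orbits, the vectors $(\ell_D(O))_{D\in\Delta_i}$ are positive multiples of one nonzero vector $e_i$, whose entries vanish for $D\ne D_i^\pm$.
\end{itemize}
\end{thm}

\begin{thm}\label{every}
A coisotropic action of cohomogeneity at least two is polar for every invariant K\"ahler metric in $[\omega]$ if and only if $G/H$ is of polar type and every marked factor satisfies (a).
\end{thm}

\begin{cor}\label{bone}
If $b_2(M)=1$, a coisotropic action is polar either for all invariant K\"ahler metrics or for none.
\end{cor}

In particular, the coisotropic actions on irreducible Hermitian symmetric spaces which fail to be polar for the symmetric metric are not polar for any K\"ahler metric. This applies to ${\rm Spin}(7)$ on $Gr(2,8)$ and to ${\rm Sp}(n)$ on $Gr(2,2n+1)$, which occur in \cite{BG}.

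Toric and horospherical manifolds are the case $s=0$. When all factors are symmetric and (a) holds, one is in the horosymmetric setting of Delcroix \cite{De}. Condition (b) gives examples of another kind, which depend on the class. For instance, let ${\rm SU}(2)\times{\rm U}(1)$ act on the bundle $\PP(\mathcal O\oplus\mathcal O(2,1))$ over $\PP^1\times\PP^1$. A K\"ahler class contains a polar metric exactly when its restriction to the zero section is a multiple of $(2,1)$.

\medskip
We now fix notation and recall the results that we use; a general reference is \cite{Ti}. We may assume that $K$ is the product of a torus and a simply connected group. Fix a maximal torus $T\subseteq K\cap B$ and an invariant inner product on $\mf k$. Weights are viewed as elements of $\mf t$, and as linear forms on $\mf g$ vanishing on the root spaces. We put $\sigma^\vee=2\langle\sigma,\cdot\rangle/\langle\sigma,\sigma\rangle$.

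Let $M^\circ$ be the open $B$-orbit. Its stabilizer is a parabolic subgroup $K_1^\C\ltimes U$, and $S^p$ denotes the set of simple roots of $K_1$. Let $\Xi$ be the lattice of weights $\chi$ of $B$-semiinvariant rational functions $f_\chi$. Its rank $r$ is the cohomogeneity. For $D\in\Delta$, put $\rho_D(\chi)={\rm ord}_Df_\chi$ and let $s_D$ be the canonical section of $\mathcal O(D)$. Line bundles are linearized compatibly with tensor products.

\medskip\noindent
{\bf (F1)} \cite{Br1,Br2} A real divisor $\sum\ell_DD$ in the class $[\omega]$ is determined by its weight $\la=\sum\ell_D\,{\rm wt}(s_D)$. These weights form an affine space $E$ with direction $\Xi_\R$, on which $\ell_D$ is an affine function with linear part $\rho_D$. After normalizing $\mu$, the moment polytope $P=\mu(M)\cap\mf t_+\cong M/K$ is $\{\la\in E:\ell_D(\la)\ge0\text{ for all }D\}$. On its interior $P^\circ$ all $\ell_D$ are positive and $K_\la=K_1$. (Real classes follow from rational ones by continuity.)

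\medskip\noindent
{\bf (F2)} \cite{Kn2,Lu,Lo} The space $G/\bar H$ has a wonderful compactification $X$. The set $\Sigma\subset\Xi$ of its spherical roots is a basis of a root system, and every $\sigma\in\Sigma$ appears in Table 2 of the Appendix. Put $S_\sigma=\supp\sigma\setminus S^p$. For a simple root $\alpha$ the following holds on $E$.
\begin{itemize}
\item If $\alpha\in S^p$, it moves no color and $\alpha^\vee=0$.
\item If $\alpha\in\Sigma$, it moves two colors $D^\pm$, with $\alpha^\vee=\ell_{D^+}+\ell_{D^-}$ and $\rho_{D^\pm}(\alpha)=1$.
\item Otherwise it moves one color $D$, and $\alpha^\vee=\ell_D$, or $\alpha^\vee=2\ell_D$ if $2\alpha\in\Sigma$.
\end{itemize}
If $\alpha+\alpha'\in\Sigma$ with $\alpha\perp\alpha'$, then $\alpha^\vee=\alpha'^\vee$ on $E$. If $\rho_D(\sigma)>0$, then $D$ is a color moved by some $\alpha\in S_\sigma$ with $\alpha\notin\Sigma\setminus\{\sigma\}$.

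\medskip\noindent
{\bf (F3)} \cite{Br2,Lo,Ga} Let $O$ be a closed orbit and $p\in O$ the point fixed by the opposite Borel subgroup $B^-$. Then $\la_O=\mu(p)$ is a vertex of $P$, and $\ell_D(\la_O)=\ell_D(O)$ vanishes only for $D\supseteq O$. The $\rho_D$ with $D\supseteq O$ form a basis of $\Xi^*$. The dual basis $\phi_D$ generates the tangent cone of $P$ at $\la_O$.

The cone generated by these $\rho_D$ meets the interior $\V^\circ$ of the valuation cone $\V=\{d\in\Xi_\R^*:d(\sigma)\le0\text{ for all }\sigma\in\Sigma\}$. As $O$ varies, these cones cover $\V$. Consequently
\begin{equation}\label{hull}
P\subseteq{\rm conv}\{\la_O\}-\cone\Sigma .
\end{equation}
The open set $M\setminus\bigcup_{D\not\supseteq O}D$ is the product of a unipotent group and the slice representation $W$ of $K_p=K_{\la_O}$. The module $W$ is multiplicity free, with basic semiinvariants $f_{\phi_D}$. Its spherical roots are the $\sigma\in\Sigma$ whose support is orthogonal to $\la_O$. We call these {\em local} at $O$.

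\medskip
Table 2 divides the spherical roots into {\em one-colored} and {\em two-colored} ones. A two-colored $\sigma$ is a root of $G$. It comes with two affine functions $\ell^\pm$ on $E$, with linear parts $\rho^\pm$, and an integer $m\in\{1,2,3\}$, such that
\[
\sigma^\vee=m\ell^++\ell^-,\qquad\rho^+(\sigma)=1,\qquad\rho^-(\sigma)=2-m .
\]
We call $\sigma$ {\em twisted} if $\ell^+$ and $\ell^-$ are not proportional. For a two-colored root which is not twisted, $m=1$ and $\ell^+=\ell^-$. Thus, if $\sigma\in\Sigma$ is not twisted, the $\alpha^\vee$ with $\alpha\in S_\sigma$ are positive multiples of $\sigma^\vee$ on $E$.

\medskip
Our method is as follows. We compare the symplectic cross-section $\mu^{-1}(P^\circ)$ with the algebraic slices of the local structure theorem, which are the flats of Knop \cite{Kn1}. The motion of these slices is recorded by a rational one-form $N$ that depends only on the K\"ahler class. Near a complex orbit, polarity imposes conditions on $N$ from which the metric has disappeared. As in \cite{PT,BG}, the slice representation at such an orbit is the starting point, but its polarity alone is not sufficient.

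Section 2 proves that the conditions of Theorem \ref{main} are necessary. Section 3 constructs the polar metrics and proves the other two statements. The Appendix contains Tables 2 and 3.

\section{Proof of Theorem \ref{main}: necessity}

\subsection{A pointwise criterion}

We write $\eta y$ for the value at $y$ of the vector field induced by $\eta\in\mf g$. Signs are chosen so that $\langle d\mu(J\xi y),\eta\rangle=g(\xi y,\eta y)$ for $\xi,\eta\in\mf k$. For a root $\beta$, let $\mf k_\beta\subset\mf k$ be the corresponding real plane.

Consider a coisotropic Hamiltonian action on any connected K\"ahler manifold, compact or not. At the points $y$ of an open dense set, which we call {\em general}, the normal space to the orbit is $J\ker d\mu_y=J(\mf t y)$ for every Cartan subalgebra $\mf t$ containing $\mu(y)$ \cite{HW}.

\begin{lem}\label{crit}
The distribution of normal spaces is integrable if and only if, for each general $y$ and one (equivalently, any) such $\mf t$,
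\begin{equation}\label{pol}
g(\xi y,\mf k_\beta y)=0\qquad\text{for all roots $\beta$ and all }\xi\in\mf t\text{ with }\beta(\xi)=0 .
\end{equation}
\end{lem}
\begin{proof}
The distribution is the kernel of the one-forms $\eta^\flat$ dual to the Killing fields $\eta\in\mf k$. Let $\xi,\zeta\in\mf t$. Since $\nabla\eta$ commutes with $J$, the Koszul formula for Killing fields gives
\[
d\eta^\flat(J\xi y,J\zeta y)=2g(\nabla_{\xi y}\eta,\zeta y)=\pm\big(g([\xi,\eta]y,\zeta y)-g([\zeta,\eta]y,\xi y)\big).
\]
This vanishes for $\eta\in\mf t$. It vanishes for all $\eta\in\mf k_\beta$ exactly when $\beta(\xi)g(\eta y,\zeta y)=\beta(\zeta)g(\eta y,\xi y)$ for all such $\eta$. This is (\ref{pol}).
\end{proof}

On a complete manifold, integrability is equivalent to polarity \cite[Appendix]{HLO}. Condition (\ref{pol}) says that $d\mu(J\xi y)$ has no component in $\mf k_\beta$ when $\beta(\xi)=0$.

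Return to $M$ and put $Y=\mu^{-1}(P^\circ)$. This is a manifold of dimension $2r$ consisting of general points, and $T_yM=\mf k_1^\perp y\oplus T_yY$ by the cross-section theorem \cite{GS}. For $\xi\in\mf t$ define $A(\xi)\in\mf k_1^\perp$ by $J\xi y-A(\xi)y\in T_yY$. With suitable root vectors, write
\[
A(\xi)=\sum_\beta\big(b_\beta E_\beta-\bar b_\beta E_{-\beta}\big).
\]
Here and below $\beta,\gamma,\delta$ run over the roots of $U$, unless stated otherwise. If $\la=\mu(y)$, then
\[
d\mu(J\xi y)=[A(\xi),\la]+\dot\la,\qquad\text{where }\dot\la\in\Xi_\R,\quad\dot\la(\zeta)=g(\xi y,\zeta y)\ \ (\zeta\in\mf t).
\]
Hence the action is polar if and only if, at every $y\in Y$,
\begin{equation}\label{ub}
b_\beta=\beta(\xi)\,u_\beta\qquad\text{with $u_\beta$ independent of $\xi$.}
\end{equation}

\subsection{The one-form $N$}

For $\la\in E$ and $x\in M^\circ$ define $\theta_\la(x)\in\mf g^*$ by
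\[
\theta_\la(x)(\eta)=\sum_D\ell_D(\la)\frac{(\eta s_D)(x)}{s_D(x)},
\]
and put $Z_\la=\{x\in M^\circ:\theta_\la(x)=\la\}$. The form $\theta_\la(x)$ always agrees with $\la$ on $\mf k_1^\C+\mf u$, so the equations of $Z_\la$ are $\theta_\la(x)(E_{-\beta})=0$.

Call $\la$ {\em regular} if it is orthogonal to no root of $U$. Then $U$ acts simply transitively on the forms which agree with $\la$ on $\mf k_1^\C+\mf u$. So $U\times Z_\la\to M^\circ$ is an isomorphism. This is the local structure theorem in the form of \cite{Kn1}. The slice $Z_\la\cong M^\circ/U$ is a single $T^\C$-orbit, fixed pointwise by $[K_1,K_1]$.

The equations involve only the colors, so they also define a slice $\bar Z_\la$ in the complement $X_0$ of the colors in $X$. We have $X_0\cong U\times\bar Z_\la$, and $\bar Z_\la\cong\C^\Sigma$ with $a\in T^\C$ acting through the characters $a^\sigma$. The origin is the $B^-$-fixed point $z$. The preimage of $\bar Z_\la$ in $M^\circ$ is $Z_\la$.

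\begin{lem}\label{inZ}
If $\la\in P^\circ$, then $\mu^{-1}(\la)\subseteq Z_\la$.
\end{lem}
\begin{proof}
Consider $\sum\ell_D(\la)\log|s_D|^2$, measured in the invariant metric with curvature $\omega$. It tends to $-\infty$ at the boundary of $M^\circ$, so it has a critical point $y$. Its holomorphic derivative along $\eta y$ is $\pm(\theta_\la(y)-\mu(y))(\eta)$. Hence $\theta_\la(y)=\mu(y)$. This form is real and equals $\la$ on $\mf k_1^\C+\mf u$, so it is $\la$. Finally $\mu^{-1}(\la)=K_1y$.
\end{proof}

Fix a generic $\la_*\in E$ and $x_0\in Z_{\la_*}$. For regular $\la$ let $n(\la)\in U$ be the element with $n(\la)x_0\in Z_\la$. It depends rationally on $\la$ and commutes with $[K_1,K_1]$. Put
\[
N=dn\cdot n^{-1}=\sum_\beta N_\beta E_\beta .
\]
The $N_\beta$ are rational one-forms on $E$ which depend only on the class $[\omega]$. Define $c_{\beta\gamma}(\la)$ by
\[
E_{-\gamma}x\equiv\sum_\beta c_{\beta\gamma}(\la)E_\beta x\pmod{\mf t^\C x},\qquad x=n(\la)x_0 .
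\]
These coefficients are polynomials in $n(\la)$. At the point $a\,n(\la)x_0$ they become $a^{\beta+\gamma}c_{\beta\gamma}(\la)$.

By Lemma \ref{inZ}, every $y\in Y$ has the form $a\,n(\la)x_0$ with $a\in T^\C$ and $\la=\mu(y)$. Differentiating along the vector $J\xi y-A(\xi)y\in T_yY$ gives $(A(\xi)+{\rm Ad}(a)N(\dot\la))y\in\mf t^\C y$. In coordinates,
\begin{equation}\label{fund}
b_\beta=-a^\beta N_\beta(\dot\la)+\sum_\gamma a^{\beta+\gamma}c_{\beta\gamma}(\la)\,\bar b_\gamma .
\end{equation}

\begin{lem}\label{support}
Only weights in $\N\Sigma$ occur in $\log n(\la)$ and in $N$. If $c_{\beta\gamma}\ne0$, then $\beta+\gamma\in\N\Sigma$.
\end{lem}
\begin{proof}
Inside $X_0=U\times\bar Z_{\la_*}$, the slice $\bar Z_\la$ is the graph of a regular map $\C^\Sigma\to U$. On the open torus orbit this map is $a\mapsto a\,n(\la)a^{-1}$. Similarly, decompose the vector field $E_{-\gamma}$ according to $T_xX_0=\mf u x\oplus T_x\bar Z_\la$. The coefficients $a^{\beta+\gamma}c_{\beta\gamma}(\la)$ are then regular on $\bar Z_\la$. A character is regular on $\C^\Sigma$ only if it lies in $\N\Sigma$.
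\end{proof}

To compute with $N$ we reduce to rank one. Let $X^\sigma\subseteq X$ be the wonderful subvariety whose only spherical root is $\sigma$.

\begin{lem}\label{rankone}
Let $M=X^\sigma$ with any K\"ahler class, and let $\la_1$ be the endpoint of the segment $P$ other than the vertex of the closed orbit. Suppose $N=0$, so that $Z=Z_\la$ does not depend on $\la$. Then $\langle\la_1,\sigma\rangle=0$. Moreover, some $\dot w\in N_K(T)\cap K_{\la_1}$ with $\dot w\sigma=-\sigma$ maps a point of $Z$ into $Z$.
\end{lem}
\begin{proof}
For $\la\neq\la'$, the difference $\theta_\la-\theta_{\la'}$ is a multiple of $\eta\mapsto\eta f_\sigma/f_\sigma$. Therefore $\sigma$ annihilates the isotropy algebra $\mf g_y$ for $y\in Z$. Let $y_1\in\mu^{-1}(\la_1)$ be a limit of points of $Y\subseteq Z$. It lies in the open $G$-orbit, so $\sigma$ also annihilates $\mf g_{y_1}$. In particular $y_1$ is not fixed by $T$. As $Z$ is a one-dimensional torus orbit, $y_1\in Z$.

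We have $\langle\la,\sigma\rangle\ge0$ on $P$, so $|\mu|^2$ is minimal at $y_1$. Its gradient there is $2J\la_1y_1$. Hence $\la_1\in\mf g_{y_1}$, and $\langle\la_1,\sigma\rangle=0$.

The set $Y$ is open in $Z$. By continuity, the vector $v=J\sigma y_1$ is normal to $Ky_1$ and $d\mu(v)$ is a nonzero multiple of $\sigma$. Since $Ky_1$ is an end of the interval $M/K$, some $k\in K_{y_1}$ sends $v$ to $-v$. Then $k$ fixes $\la_1$ and sends $\sigma$ to $-\sigma$, so it normalizes $K_1$. Multiplying $k$ by an element of $K_1$ gives $\dot w$.
\end{proof}

\begin{prop}\label{Nform}
(i) If $\sigma\in\Sigma$ is two-colored, then $N_\sigma$ is a nonzero constant times
\[
(\ell^-\rho^+-\ell^+\rho^-)/(\sigma^\vee)^2 .
\]
(ii) Let $\tau\in\Sigma$ be one-colored. The reflection $s_\tau$ of $E$ is induced by an element of the Weyl group of $G$. This element permutes the roots $\beta$ with $N_\beta\ne0$, and $N_{s_\tau\beta}$ is a nonzero constant times $s_\tau^*N_\beta$.
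\end{prop}
\begin{proof}
(i) Let $q(\la)$ be the $E_\sigma$-coordinate of $\log n(\la)$. Since $\sigma$ is indecomposable in $\N\Sigma$, we have $N_\sigma=dq$. Let $e$ be the tangent vector at $z$ of the curve $\bar Z_{\la_*}\cap X^\sigma$. With $e$ suitably normalized, the tangent vector of $\bar Z_\la\cap X^\sigma$ is $e+q(\la)E_\sigma z$.

The restriction of $\sum\ell_D(\la)D$ to $X^\sigma$ is a combination of colors of $X^\sigma$. The two colors moved by $\supp\sigma$ have coefficients $\ell^\pm(\la)$ \cite[3.2]{Lu}, and $E_{-\sigma}$ kills the sections of the other colors. Linearize the equation $\theta_\la(x)(E_{-\sigma})=0$ at $z$. We obtain
\[
q=(\kappa_+\ell^++\kappa_-\ell^-)/\sigma^\vee,
\]
with constants $\kappa_\pm$ that depend only on $X^\sigma$ and $e$.

It remains to show that $(\kappa_+,\kappa_-)$ is not a multiple of $(m,1)$. If it were, then $N=0$ for every K\"ahler class of $X^\sigma$. Lemma \ref{rankone} would give $\ell^+(\la_1)=\ell^-(\la_1)=0$. The values of $\ell^\pm$ at the other endpoint of the segment would then have ratio $1:(2-m)$. But these values are arbitrary positive numbers.

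(ii) By Table 2, no element of $\N\tau$ is a root whose root vector commutes with $[K_1,K_1]$. The only candidates are $\tau$ itself in types $C_n$ and $F_4$, and there $\tau+\alpha$ is a root for some $\alpha\in S^p$. By the proof of Lemma \ref{support}, the curve $\bar Z_\la\cap X^\tau$ therefore depends neither on $\la$ nor on the class.

Take $\dot w$ from Lemma \ref{rankone}. It belongs to the Levi subgroup with simple roots $S^p\cup\supp\tau$. By (F2), the orthogonal projection of $E$ to the span of these roots lies in $\R\tau$. Hence $\dot w$ acts on $E$ as $s_\tau$. It also follows that no root $\beta$ occurring in $\log n$ belongs to this Levi subgroup. So $\dot w\beta$ is again a root of $U$.

The set $\dot w\bar Z_\la$ meets $X_0$, so $\dot wx\in M^\circ$ for some $x\in Z_\la$. For any $x'\in M^\circ$, the restriction of $\theta_\la(x')$ to $\mf g_{x'}$ is the character of $\mf g_{x'}$ on the fibre of the class $[\omega]$. It is independent of $\la$ and equivariant in $x'$. Thus $\theta_{s_\tau\la}(\dot wx)$ and $s_\tau\la$ agree on $\mf g_{\dot wx}$. They also agree on $\mf k_1^\C+\mf u$, and these two subspaces span $\mf g$. Therefore $\dot wZ_\la=Z_{s_\tau\la}$ for generic $\la$.

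Write $\dot wx_0=a\,n(s_\tau\la_*)x_0$. Then
\[
n(s_\tau\la)=a^{-1}\dot w\,n(\la)\,\dot w^{-1}a\cdot n(s_\tau\la_*),
\]
and differentiation proves (ii).
\end{proof}

\subsection{The behaviour at a complex orbit}

For the rest of Section 2 we assume that the action is polar. Fix a closed orbit $O$. Its slice $W$ is polar and multiplicity free. By \cite[Theorem 4]{Da}, its irreducible summands are polar and their cohomogeneities add up to $r$. So the basic semiinvariants of $W$ are those of its summands. By \cite{Kac,Da,EH} the summands appear in Table 3.

The following facts are read off from that list; see \cite[\S5]{Kn3}. There is a basis $\ep_1,\dots,\ep_r$ of $\Xi$, consisting of weights of $W^*$ and divided into {\em blocks}, one for each summand. Let $\ep_i^*$ be the dual basis. Number a given block as $\ep_1,\dots,\ep_k$.
\begin{itemize}
\item The weights $\phi_D$ of this summand are $\ep_1+\dots+\ep_j$ for $j\le k$. On the subspace $\C^r\subseteq W$ whose coordinates $z_i$ have weights $\ep_i$, the corresponding semiinvariant restricts to a nonzero multiple of $z_1\cdots z_j$.
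\item The local spherical roots of this summand are $\tau_j=\ep_j-\ep_{j+1}$ for $j<k$. They are one-colored, and $\tau_j^\vee=\ep_j^*-\ep_{j+1}^*$. The corresponding $\rho_D$ are $\tau_1^\vee,\dots,\tau_{k-1}^\vee,\ep_k^*$.
\item No difference of two weights in the block is a root.
\end{itemize}
In particular, the reflections in the local roots generate the group $\Gamma_O$ of all permutations within the blocks. Write $\chi_i=\ep_i^*(\chi)$. Distinct spherical roots have nonpositive product, so
\begin{equation}\label{mono}
\sigma_1\le\dots\le\sigma_k\qquad\text{in each block, for every non-local }\sigma\in\Sigma .
\end{equation}

The symplectic slice theorem \cite{GS} gives a $K_p$-equivariant embedding of a neighbourhood of $0\in W$ into $M$. It is tangent to the inclusion of $W$ and compatible with the moment maps. Restrict it to $\C^r$ and normalize the coordinates. We get a smooth map $y(z)$ with
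\[
\mu(y(z))=\la_O+\sum t_i\ep_i,\qquad t_i=|z_i|^2 .
\]
The point $y(z)$ lies in $Y$ when $t_1>\dots>t_k>0$ in each block.

\begin{lem}\label{smooth}
The map $n(\la)$ is smooth on $P$ up to the vertex $\la_O$. If $y(z)=a\,n(\la)x_0\in Y$ and $\chi\in\Xi$, then $|a^\chi|^2$ is comparable to $\prod t_i^{-\chi_i}$.
\end{lem}
\begin{proof}
Let $F$ be a $T$-eigenfunction which is regular near $p$, with weight $\chi$ such that all $\chi_i\ge0$. By equivariance and Whitney's theorem on invariant functions, $F(y(z))=\prod z_i^{\chi_i}\cdot F_1(t)$ with $F_1$ smooth. If $F$ is a monomial in the $f_{\phi_D}$, then $F_1(0)\neq0$. Since $f_\chi(a\,n x_0)=a^{-\chi}f_\chi(x_0)$, this gives the second claim.

The coordinates of $a\,nx_0\mapsto n$ are $T$-invariant regular functions on $M^\circ$. Each of them is a quotient of a function $F$ as above by a monomial in the $f_{\phi_D}$ of the same weight. This gives the first claim.
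\end{proof}

So $N_\beta$ and $c_{\beta\gamma}$ are continuous at $\la_O$. Put
\[
R=\{(\beta,j):N_\beta(\la_O)(\ep_j)\ne0\},\qquad
C=\Big\{d=\sum d_i\ep_i^*\in\V^\circ:\ d_i>0\text{ for all }i\Big\}.
\]
The set $R$ is $\Gamma_O$-stable by Proposition \ref{Nform}(ii). The open cone $C$ is nonempty by (F3). Its elements satisfy $d_1<\dots<d_k$ in each block.

\begin{lem}\label{order}
If $(\beta,j)\in R$, then $\beta_j\ne0$, and $d_j\ge d_i$ whenever $d\in C$ and $\beta_i\ne0$.
\end{lem}
\begin{proof}
Choose $\xi_i\in\mf t$ restricting to $\ep_i^*$ on $\Xi$. The function $g(\xi_iy,\xi_ly)$ is smooth in $t$. It vanishes when $t_i=0$ or $t_l=0$, and its linear part is $c\,\delta_{il}t_i$ with $c>0$. So for $\xi=\xi_i$ we have $\dot\la=c\,t_i(\ep_i+o(1))$.

Fix $d\in C$, put $t_l=s^{d_l}$ for all $l$, and let $s\to0^+$. Then $y(z)\in Y$. By Lemma \ref{smooth}, $a^\chi\to0$ for every nonzero $\chi\in\N\Sigma$. Put $v_\beta=a^{-\beta}b_\beta$ and substitute (\ref{fund}) into itself:
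\[
v_\beta=-N_\beta(\dot\la)-\sum_\gamma c_{\beta\gamma}|a^\gamma|^2\,\overline{N_\gamma(\dot\la)}
+\sum_{\gamma,\delta}c_{\beta\gamma}|a^{\gamma+\delta}|^2\,\bar c_{\gamma\delta}\,v_\delta .
\]
By Lemma \ref{support}, the two sums are $o(|\dot\la|)$ and $o(|v|)$. Together with (\ref{ub}), this gives for every $i$
\[
\beta_i\,a^{-\beta}u_\beta=-c\,t_i\big(N_\beta(\la_O)(\ep_i)+o(1)\big).
\]
Taking $i=j$ shows that $\beta_j\neq0$ and that $|a^{-\beta}u_\beta|$ is comparable to $t_j$. Taking any $i$ with $\beta_i\ne0$ then gives $t_j=O(t_i)$.
\end{proof}

Let $\sigma$ be twisted and write $\ell_O^\pm=\ell^\pm(\la_O)$. The fractional linear function $q$ in the proof of Proposition \ref{Nform}(i) is nonconstant and continuous at $\la_O$. Hence $\sigma^\vee(\la_O)\ne0$, and
\begin{equation}\label{pencil}
N_\sigma(\la_O)\ \text{ is a nonzero multiple of }\ \ell_O^-\rho^+-\ell_O^+\rho^-\ne0 .
\end{equation}
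By Proposition \ref{Nform}(ii), the same argument shows that $N_\beta(\la_O)\ne0$ for $\beta=s_\tau\sigma$, for any one-colored $\tau$.

\begin{prop}\label{edge}
(i) If $D\supseteq O$ and $\sigma\in\Sigma$ is not local, then $\rho_D(\sigma)\le0$.\\
(ii) If $(\beta,j)\in R$, then $\beta$ is a negative multiple of $\ep_j$, and $N_\beta(\la_O)$ is a multiple of $\ep_j^*$.
\end{prop}
\begin{proof}
Let $(\beta,j)\in R$. Suppose $\beta_i\neq0$ for another index $i$ in the block of $j$. Apply Lemma \ref{order} to $(\beta,j)$ and to its image under the transposition $(i\,j)$. This gives $d_i=d_j$ on the open set $C$, which is absurd. So $j$ is the only index of its block with $\beta_j\neq0$.

Call a block {\em good} if $\ep_k^*\in\V$ for its last index $k$. In that case the sum of the $\ep_i^*$ over the block lies in $\V$, by (\ref{mono}). Any positive multiple of this sum can be added to $d\in C$. By Lemma \ref{order}, $\beta$ vanishes on every good block not containing $j$.

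We claim that all blocks are good. Take $d\in C$ and average it over $\Gamma_O$. This adds to $d$ a nonnegative combination of the $\tau_j^\vee$, so the result is still negative on the non-local roots. After a small perturbation we obtain $d$ in the closure of $C$ which is positive, is constant on each block, and takes different values on different blocks.

If some blocks are not good, choose among them the one where $d$ is smallest. Let $k$ be its last index and choose $\sigma\in\Sigma$ with $\sigma_k>0$. This root is not local. We have $\ep_k^*=\rho_D$ with $D\supseteq O$. By (F2), $D$ is moved by a root in $S_\sigma$. If $\sigma$ were not twisted, then $\ell_D(\la_O)=0$ would make it local. So $\sigma$ is twisted, and $\ell_D$ is a multiple of $\ell^+$ or $\ell^-$. Now (\ref{pencil}) gives $(\sigma,k)\in R$.

We have seen that $\sigma$ vanishes on the rest of this block and on the good blocks. By Lemma \ref{order} and the choice of the block, it vanishes on the remaining blocks as well. Thus $\sigma=\sigma_k\ep_k$ is positive on $C$, contradicting $C\subseteq\V$. The claim follows, and with it (i).

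For $(\beta,j)\in R$ we now have $\beta=\beta_j\ep_j$, so $j$ is determined by $\beta$. Finally $\beta_j<0$, because $\beta\in\N\Sigma$ is negative on $C$.
\end{proof}

\subsection{The twisted roots}

Fix a twisted root $\sigma$. At each closed orbit $O$, Proposition \ref{edge} and (\ref{mono}) show that $\sigma$ is a negative multiple of the first weight of a block. Number this block as $\ep_1,\dots,\ep_k$. Then
\begin{equation}\label{first}
\sigma=-x\ep_1\quad(x>0),\qquad \R\ep_1^*=\R(\ell_O^-\rho^+-\ell_O^+\rho^-).
\end{equation}
By Proposition \ref{edge}(i), the colors which are positive on $\sigma$ do not contain $O$. So $\ell_O^+>0$, and $\ell_O^->0$ if $m=1$. If $m=2$, then $\ell_O^->0$ as well, since $\ep_1^*(\sigma)\ne0$ and $\rho^-(\sigma)=0$.

Let $\chi\in\Xi$ satisfy $\ep_1^*(\chi)=0$. Then the integer vector $(\rho^+(\chi),\rho^-(\chi))$ is proportional to $(\ell_O^+,\ell_O^-)$, and $\ell_O^-=0$ is possible only for $m=3$. Since $\sigma^\vee=m\rho^++\rho^-$ on $\Xi$, we conclude that
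\begin{equation}\label{arith}
\ep_1^*(\chi)=0\quad\Longrightarrow\quad\rho^+(\chi)=\rho^-(\chi)=0\ \text{ or }\ |\sigma^\vee(\chi)|\ge2 .
\end{equation}

\begin{prop}\label{twist}
The ratio $\ell_O^+:\ell_O^-$ and the set $\Sigma_\sigma=\{\sigma,\tau_1,\dots,\tau_{k-1}\}$ do not depend on $O$. The set $\Sigma_\sigma$ is an irreducible component of $\Sigma$. On the span of $\Sigma$, both $\rho^+$ and $\rho^-$ are multiples of $\sigma^\vee$.
\end{prop}
\begin{proof}
Any two vertices $\la_O$ are joined by a chain of edges of $P$ which connect such vertices and whose directions vanish at some point of $\V^\circ$. The edge directions $\ep_1+\dots+\ep_j$ of the block of $\sigma$ lie in $-\cone\Sigma_\sigma$, so they are positive on $\V^\circ$. Hence each edge of the chain belongs to another block, and $\ep_1^*$ vanishes on it. By (\ref{first}) the ratio is constant along the chain.

So all vertices $\la_O$ lie on the face $\{\ell_O^-\ell^+=\ell_O^+\ell^-\}$ of $P$. Near $\la_O$ this face is given by $t_1=\dots=t_k=0$. Therefore the $\tau_j$ are local at every closed orbit. Now $\Sigma_\sigma$ is the component of $\sigma$ in the set consisting of $\sigma$ and the local roots. Hence it is independent of $O$.

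Let $\tau\in\Sigma\setminus\Sigma_\sigma$. Choose $O$ whose cone meets the facet $\V\cap\tau^\perp$ in codimension one. If $\tau$ is local at $O$, it belongs to another block. If not, the cone lies in the half-space $\tau\le0$ by Proposition \ref{edge}(i). It then has a facet in $\tau^\perp$, so $\tau$ is a multiple of some $\phi_D$. Since $\Sigma$ is linearly independent, this $\phi_D$ again belongs to another block. In both cases $\ep_1^*,\dots,\ep_k^*$ vanish on $\tau$. In particular $\tau$ is orthogonal to the $\tau_j$.

Suppose that $\rho^\pm(\tau)$ are not both zero. Then $\sigma^\vee(\tau)\le-2$ by (\ref{arith}), and hence $\tau^\vee(\sigma)=-1$. There are three cases.
\begin{itemize}
\item If $\tau$ is twisted, then $\sigma\notin\Sigma_\tau$. This contradicts (\ref{arith}) applied to $\tau$.
\item If $\tau$ is two-colored and not twisted, then $\tau^\vee$ is even on $\Xi$, again a contradiction.
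\item If $\tau$ is one-colored, then $\beta=s_\tau\sigma=\sigma+\tau$ satisfies $N_\beta(\la_O)\ne0$. So $\beta$ is a multiple of some $\ep_i$, and $i\neq1$. But $\ep_1^*(\beta)=-x\neq0$.
\end{itemize}
Thus $\rho^\pm(\tau)=0$. In particular $\Sigma_\sigma$ is a component of $\Sigma$.

For $2\le i\le k$, the weight $-x\ep_i$ is $\Gamma_O$-conjugate to $\sigma$. It is therefore a root of the same length as $\sigma$, and it is not proportional to $\sigma$. So $|\sigma^\vee(x\ep_i)|\le1$, and (\ref{arith}) gives $\rho^\pm(\ep_i)=0$. Hence $\rho^+$, $\rho^-$ and $\sigma^\vee$ vanish on a common hyperplane of the span of $\Sigma$.
\end{proof}

\subsection{The open orbit}

By Proposition \ref{twist} and the remarks following (F3), every $\sigma\in\Sigma$ has the following property.

\medskip\noindent
{\bf (S)} {\em On the span of $\Sigma$, the $\alpha^\vee$ with $\alpha\in S_\sigma$ are multiples of $\sigma^\vee$. So are $\rho^\pm$ if $\sigma$ is two-colored.}

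\medskip\noindent
In particular, $\alpha^\vee$ is even on $\Sigma$ whenever $\alpha$ or $2\alpha$ lies in $\Sigma$.

\begin{prop}\label{struct}
Condition (S) implies that $G/H$ is of polar type. The factors $\Omega_i$ correspond to the irreducible components $\Sigma_i$ of $\Sigma$.
\end{prop}
\begin{proof}
{\em Step 1. The sets $S_\sigma$ are pairwise disjoint.} Suppose $\alpha\in S_\sigma\cap S_\tau$ with $\sigma\neq\tau$. By (S), $\alpha^\vee$ vanishes on $\Sigma$. So both roots have $m=2$ and $\ell^-=\alpha^\vee$. By Table 2 such a root is determined by $\alpha$ and $S^p$, a contradiction.

\smallskip
{\em Step 2. The product decomposition.} Let $\sigma\perp\tau$. By (S), every root of $\supp\sigma$ is orthogonal to $\tau$. So a root of $\supp\sigma$ outside $\supp\tau$ is not adjacent to $\supp\tau$. Each connected component of $\supp\sigma$ contains such a root, by Step 1. Hence the two supports are disjoint and orthogonal.

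Again by (S), the colors of a simple root in $\Sigma_i$ vanish on the other components. So the spherical system of $X$ is that of the variety induced from the product of its localizations $X_i$ at $\supp\Sigma_i$ \cite[3.4, 3.5]{Lu}. A spherical homogeneous space is determined by its combinatorial data \cite[Theorem 1]{Lo}. Hence $X$ is this variety. If $\Sigma_i$ has one element, the open orbit $\Omega_i$ of $X_i$ is symmetric or in Table 1, by \cite{Ak}.

\smallskip
{\em Step 3. The five non-symmetric roots of Table 2 form components by themselves.} Let $\sigma$ be one of them and suppose $\langle\sigma,\tau\rangle<0$. Some $\beta\in S_\tau$ lies outside $\supp\sigma$ and is adjacent to a node $\delta\in\supp\sigma$. So the ambient Dynkin diagram is a path with one double bond, and this bond lies in $\supp\sigma$. The component of $\beta$ in $\supp\tau$ avoids $S_\sigma$, so it is a path with simple bonds.

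Suppose $\delta\in S^p$. Then $\sigma$ is the root $\alpha_1+2\alpha_2+3\alpha_3$ of type $B_3$, or it has type $C_3$ inside $F_4$. The component of $\delta$ in $S^p$ lies in $\supp\tau$ and contains one of its ends. So $\tau$ has type $D_3$, this component is a single node, and $\beta$ has a second neighbour. But in the first case the component has two nodes, and in the second case $\beta$ is an end of $F_4$.

Suppose $\delta\in S_\sigma$. Then $\beta$ is an end of its component of $\supp\tau$, and $\beta^\vee(\sigma)\in\{-1,-3\}$. Parity excludes $\tau=\beta$ and $\tau=2\beta$. So $S_\tau=\{\beta,\beta'\}$, and $\beta'^\vee(\sigma)=\beta^\vee(\sigma)$ by (S). Then $\supp\sigma$ has a neighbour at both ends. This forces $\sigma=\alpha_2+\alpha_3$ and $\tau=\alpha_1+\alpha_4$ in $F_4$. Now $\alpha_3^\vee$ vanishes on $\sigma$ but not on $\tau$, contradicting (S).

\smallskip
{\em Step 4. If $|\Sigma_i|\geq2$, then $\Omega_i$ is symmetric.} Color the nodes of $S^p$ black. By Step 3, the support of each $\sigma\in\Sigma_i$ is a Satake diagram of rank one. Its involution $\iota$ exchanges the elements of $S_\sigma$ if there are two. On the black nodes it is $-w_0$, where $w_0$ is the longest element of their Weyl group. A black component which meets or is adjacent to $\supp\sigma$ is contained in it, because $S^p\perp\sigma$. So these involutions define one involution $\iota$ of $\supp\Sigma_i$, which preserves all bonds involving a black node.

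We check the bonds between $S_\sigma$ and $S_\tau$ for $\sigma\ne\tau$. For $\alpha\in S_\sigma$, (S) gives $\alpha^\vee(\tau)=(\iota\alpha)^\vee(\tau)$. The root $\tau$ is $\iota$-invariant, so its black part contributes equally to both sides. Hence
\[
\sum_{\beta\in S_\tau}\alpha^\vee(\beta)=\sum_{\beta\in S_\tau}(\iota\alpha)^\vee(\beta),
\]
and the same holds with $\sigma$ and $\tau$ exchanged. There is nothing to check if both sets have one element.

Suppose both have two elements and are joined by some bond. Four bonds would form a cycle, and three would force two multiple bonds in a connected diagram. So there are two disjoint bonds, with equal Cartan numbers.

Suppose $S_\sigma=\{\alpha\}$ is joined to $S_\tau=\{\beta,\iota\beta\}$. Then $\beta^\vee(\alpha)=(\iota\beta)^\vee(\alpha)=-1$. If $\alpha^\vee(\beta)\ne\alpha^\vee(\iota\beta)$, the three nodes form a diagram $C_3$, and $\alpha$ has no other neighbour. Then $\sigma\in\{\alpha,2\alpha\}$ and $\tau=\beta+\iota\beta$, so $\alpha^\vee(\tau)=-3$ is odd. This is impossible.

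Thus $\iota$ is a diagram automorphism which equals $-w_0$ on the black nodes. Such data define an involution $\vartheta$ of $\mf g_i$ provided that each white $\iota$-fixed node is integral on the half sum of the positive black coroots (\cite{Ar}; see \cite[Definition 2.3, Theorem 2.7]{Ko}). This condition involves only one rank one subdiagram at a time, so it holds.

By \cite{DP}, the space $G_i/N(G_i^\vartheta)$ has the same set $S^p$ as $\Omega_i$. Its spherical roots are the $\alpha+w_0\iota\alpha$ with $\alpha$ white. These are the roots of $\Sigma_i$, with the simple ones doubled. By (S) and \cite[Theorem 2]{Lo}, $G_i/N(H_i)$ has the same data. By uniqueness, $\mf h_i$ is conjugate to $\mf g_i^\vartheta$.
\end{proof}

The number of colors of $\Omega_i$ is $|\Sigma_i|$ plus the rank of the character group of $H_i$. So $\Omega_i$ is marked exactly when $\Sigma_i$ contains a two-colored root $\sigma$, and this root is unique. In the Hermitian case, (S) shows that the boundary divisors of $X_i$ span the hyperplane of ${\rm Pic}(X_i)_\R$ where the two colors of $\sigma$ have equal coefficients. These two colors are therefore the only ones with non-torsion class on $\Omega_i$. In all cases we may write $\ell^\pm=\ell_{D_i^\pm}$.

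If $\sigma$ is not twisted, then $m=1$ and (a) holds. If $\sigma$ is twisted, the other colors in $\Delta_i$ are those of the $\tau_j$. By Proposition \ref{twist} they contain every closed orbit, and (b) holds. This proves the necessity in Theorem \ref{main}.

\section{Polar metrics on compact K\"ahler manifolds}

Assume now that the conditions of Theorem \ref{main} hold, and take $Q\supseteq B^-$. Let $X_i$ be the wonderful compactification of $\Omega_i$ and $\Sigma_i$ its set of spherical roots. If $D\notin\Delta_i$, then $\rho_D\le0$ on $\Sigma_i$, with equality when $D$ belongs to another $\Delta_j$.

Let $I$ be the set of marked factors which do not satisfy (a). For the other marked factors, the two functionals $\rho_{D_i^\pm}$ agree on $\Sigma$. So $\ell_{D_i^+}=\ell_{D_i^-}$ on $P$, by (\ref{hull}). Regard $\la^{(i)}=(\ell_D(\la))_{D\in\Delta_i}$ as a real divisor on $X_i$, and put
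\[
F=\{\la\in P:\ \la^{(i)}\in\R_{>0}\,e_i\ \text{ for all }i\in I\}.
\]
This convex set contains every $\la_O$.

By (\ref{hull}), any $\la\in P$ can be written as $\nu-\sum_j\gamma_j$, with $\nu\in{\rm conv}\{\la_O\}$ and $\gamma_j\in\cone\Sigma_j$. The point $\pi=\nu-\sum_{j\notin I}\gamma_j$ satisfies all the inequalities defining $P$. Hence
\begin{equation}\label{dec}
\la=\pi-\sum_{i\in I}\gamma_i,\qquad\pi\in F .
\end{equation}
Taking $\la\in P^\circ$ shows that a positive multiple of $e_i$ is the sum of an ample and an effective divisor on $X_i$. So $e_i$ is big. Its entries at $D_i^\pm$ are therefore positive, except that the entry at $D_i^-$ may vanish in row 5 of Table 1.

\subsection{The construction}

Let $V_D$ be the $G$-module of sections generated by $s_D$. We make one change. If $i\in I$ is not Hermitian and $\Sigma_i=\{\sigma\}$, we add to $V_{D_i^+}$ the module generated by the regular section $s_{D_i^+}f_{-\sigma}$.

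Choose $K$-invariant Hermitian products. Let $w_D(x)\in V_D^*$ be evaluation at $x$ in a local trivialization. For $\la\in P$ put
\[
h_\la=\sum_D\ell_D(\la)\log\|w_D\|^2 .
\]
Up to a fixed normalization, this is a local potential of a positive current in $[\omega]$.

\begin{lem}\label{kahler}
There is an invariant K\"ahler form in $[\omega]$ whose potential on $G/H$ is $\Phi(h_{\nu_1},\dots,h_{\nu_N})$. Here $\nu_j\in F$, and $\Phi$ is smooth and nondecreasing in each variable, with $\sum_j\partial_j\Phi=1$.
\end{lem}
\begin{proof}
Fix a closed orbit $O$. Let $M_O$ be the $G$-stable open set where $w_D\ne0$ for all $D\not\supseteq O$. Every orbit in $M_O$ has $O$ in its closure, and the sets $M_O$ cover $M$. Let $\mathcal J$ be the set of $D\supseteq O$ such that $\la_O+\phi_D/c\in F$ for large $c$. For large $c$ put
\[
\psi_O=\frac1c\log\Big(e^{c\,h_{\la_O}}+\sum_{D\in\mathcal J}e^{c\,h_{\la_O+\phi_D/c}}\Big).
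\]
This potential is smooth on $M_O$ and tends to $-\infty$ at its boundary.

The $w_D$ with $D\not\supseteq O$ define a map $M_O\to\prod\PP(V_D^*)$. The $w_D$ with $D\in\mathcal J$ lift it to an equivariant holomorphic map $\Theta$ into a Hermitian vector bundle over this product. The potential $\psi_O$ is the pull-back of $h_{\la_O}+\frac1c\log(1+\|v\|^2)$, where $v$ is the fibre variable. For large $c$ the latter is strictly plurisubharmonic. We claim that $\Theta$ is an immersion. By equivariance it is enough to check this at $p$.

The kernel of $d\Theta_p$ is a $K_p$-module, and it meets $T_pO$ trivially. The differentials $df_{\phi_D}$ generate the conormal space of $O$ as a $K_p$-module. So it suffices to show that each $f_{\phi_D}$ factors through $\Theta$ near $p$. This is clear for $D\in\mathcal J$.

Apply (\ref{dec}) to a point $\la$ of an edge at $\la_O$. Each $-\gamma_i$ satisfies the inequalities of the tangent cone at $\la_O$, and so does $\pi-\la_O$. Since $\phi_D$ is extremal, $D\notin\mathcal J$ implies $\phi_D\in-\cone\Sigma_i$ for some $i\in I$.

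If $\Omega_i$ is not Hermitian, then $\phi_D=-\sigma$ because $\rho^+(\sigma)=1$. So $f_{\phi_D}$ is a quotient of two components of $w_{D_i^+}$, whose denominator does not vanish at $p$.

If $\Omega_i$ is Hermitian, its Picard group is torsion free, so $\phi_D\in\Z\Sigma_i$. Then $f_{\phi_D}$ comes from a rational function on $G_i/Q_i^+\times G_i/Q_i^-$ with poles only along $D_i^\pm$. Hence it is a polynomial in the functions $s/s_{D_i^\pm}$ with $s\in V_{D_i^\pm}$. This proves the claim.

Thus $\psi_O$ is strictly plurisubharmonic on $M_O$. A regularized maximum \cite[I.5.18]{Dm} of the $\psi_O$ is the required potential.
\end{proof}

\subsection{End of the proof of Theorem \ref{main}}

Let $m_D(x)$ be the Fubini--Study moment map at $[w_D(x)]$. On $G/H$, the metric of Lemma \ref{kahler} has moment map
\[
\mu(x)=\sum_D\ell_D(\nu(x))\,m_D(x),\qquad\nu(x)=\sum_j\partial_j\Phi\cdot\nu_j\in F .
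\]
The group $K$ is transitive on $G/Q$. So it is enough to verify (\ref{pol}) at points $x$ of the fibre over the base point. Let $x_i\in\Omega_i$ be the components of such a point.

The unipotent radical of $Q$ acts trivially on this fibre, because $\bar H/H$ is diagonalizable. Hence $w_D(x)$ lies in the submodule of $V_D^*$ fixed by this radical. It follows that $m_D(x)$ is a constant in the centre of the Levi subalgebra, plus a term $m_D^i(x_i)\in\mf k_i=\mf k\cap\mf g_i$ if $D\in\Delta_i$. Modulo this centre,
\begin{equation}\label{split}
\mu(x)\equiv\sum_i\mu_i^{\nu(x)}(x_i),\qquad\text{where }\ \mu_i^\nu=\sum_{D\in\Delta_i}\ell_D(\nu)\,m_D^i .
\end{equation}

\smallskip\noindent
{\em The case $i\notin I$.} Here $\Omega_i$ is symmetric or in rows 1--2. So $\Omega_i=K_i\exp(\sqrt{-1}\,\mf a_i)\,o$, for a suitable base point $o$ and a maximal abelian subspace $\mf a_i\subseteq\mf k_i\cap\mf h_i^\perp$. Choose a Cartan subalgebra $\mf t_i\supseteq\mf a_i$; then $\mf t_i=\mf a_i\oplus(\mf t_i\cap\mf h_i)$.

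The divisor $\nu^{(i)}$ has trivial real class on $\Omega_i$. So $\mu_i^\nu(x_i)$ is orthogonal to the isotropy algebra of $x_i$ in $\mf g_i$. The elements of $\mf k_i$ with this property form a space whose dimension is the codimension of $K_ix_i$. At a principal point of $\exp(\sqrt{-1}\,\mf a_i)o$ this space contains $\mf a_i$, so it equals $\mf a_i$. Therefore $\mu_i^\nu$ maps $\exp(\sqrt{-1}\,\mf a_i)o$ into $\mf t_i$, for every $\nu\in F$. This set is stable under the flows of the fields $J\xi$ with $\xi\in\mf t_i$.

\smallskip\noindent
{\em The case $i\in I$.} Here $\mu_i^\nu=c_i(\nu)\mu_i$ with $c_i(\nu)>0$, where $\mu_i$ is the moment map of a fixed form $\omega_i$ in the class $e_i$. As $e_i$ is big, $\omega_i$ is K\"ahler on an open dense set. The $K_i$-action there is coisotropic, and we claim that its normal distribution is integrable.

In rows 3--5 this holds because the cohomogeneity is one. In the Hermitian case, $\omega_i$ is a product metric on two copies of a compact symmetric space, with the two factors scaled by constants $c'$ and $c''$. Let $\mf a$ be a Cartan subspace. The diagonal action has the section
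\[
\{(\exp(c''\zeta)o,\ \exp(-c'\zeta)o):\ \zeta\in\mf a\}.
\]
Indeed, a Killing field has constant product with a parallel field along a flat, and the contributions of the two factors cancel. So $\omega_i$ satisfies (\ref{pol}) in all cases.

\smallskip
Now take a general point $y$ of the fibre with general components $y_i$. After conjugation, $y_i\in\exp(\sqrt{-1}\,\mf a_i)o$ for $i\notin I$. For $i\in I$ choose a Cartan subalgebra $\mf t_i$ containing $\mu_i(y_i)$. Let $\mf t$ be a Cartan subalgebra of $\mf k\cap\mf q$ containing all the $\mf t_i$. Then $\mu(y)\in\mf t$. For $\xi\in\mf t$ with components $\xi_i\in\mf t_i$, differentiating (\ref{split}) gives
\begin{equation}\label{last}
d\mu(J\xi y)\equiv\sum_{i\in I}c_i(\nu(y))\,d\mu_i(J\xi_iy_i)\pmod{\mf t}.
\end{equation}
The right side has no component in $\mf k_\beta$ when $\beta(\xi)=0$, because this is true for each $\omega_i$. By Lemma \ref{crit} the action is polar. \qed

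\subsection{Proof of Theorem \ref{every} and Corollary \ref{bone}}

Suppose that $G/H$ is of polar type and $I=\emptyset$. For the metric just constructed, (\ref{last}) gives $A=0$. The vectors $\dot\la$ span $\Xi_\R$, so $N=0$ by (\ref{fund}). Now take any invariant K\"ahler metric in the same class. By Lemma \ref{inZ}, its cross-section $Y$ is open in the complex submanifold $Z_{\la_*}$. So $A=0$ for this metric too, and the action is polar.

Conversely, let $r\geq2$ and suppose that all invariant metrics in the class are polar. Assume $A\ne0$ at some $y\in Y$. Then $\zeta\mapsto g(\zeta y,\eta y)$ is nonzero on $\mf t$ for some root $\beta$ and some $\eta\in\mf k_\beta$. Since $r\ge2$, there is $\xi\in\ker\beta$ with $\xi y\ne0$. Choose $\zeta\in\mf t$ with $g(\zeta y,\xi y)\,g(\zeta y,\eta y)\neq0$.

Let $f$ be a smooth invariant function on $M$ with $f(y)=0$ and gradient $J\zeta y$ at $y$. Replace $\omega$ by $\omega+\epsilon\,dd^cf^2$ for small $\epsilon\neq0$. This does not change $\mu(y)$. It changes $g(\xi y,\eta y)$ by a nonzero multiple of $g(\zeta y,\xi y)\,g(\zeta y,\eta y)$. So (\ref{pol}) cannot hold for both metrics, a contradiction.

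Hence $A=0$ and $N=0$. By Proposition \ref{Nform}(i) no spherical root is twisted. The end of Section 2 then shows that all marked factors satisfy (a). This proves Theorem \ref{every}.

Finally, let $b_2(M)=1$ and suppose that one invariant K\"ahler metric is polar. All K\"ahler classes are proportional, so we are done if $I=\emptyset$. Otherwise let $i\in I$. Exactly one divisor of $\Delta$ does not contain a given closed orbit, and it must be $D_i^+$. So there is only one vertex $\la_O$, and $\la_O^{(j)}=0$ for $j\neq i$.

By (\ref{hull}), for $\la\in P^\circ$ and $j\ne i$ the ample divisor $\la^{(j)}$ would be the negative of an effective class. So there is no other factor. The entry of $e_i$ at $D_i^-$ vanishes, so $\Omega_i$ is in row 5. By (\ref{hull}), $P$ is a segment. The action then has cohomogeneity one and is polar for every invariant metric. \qed

\section{Appendix}

\begin{center}{\bf Table 2:} Spherical roots of $G/\bar H$ \cite{Ak,Lu}\end{center}
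Simple roots are numbered as in Bourbaki. The last column gives the row of Table 1 when the corresponding rank one space is not symmetric.

\medskip\noindent Two-colored roots:
\[
\begin{array}{|l|l|c|c|c|c|}\hline
\supp\sigma&\sigma&S_\sigma&\ell^+,\ \ell^-&m&\\ \hline\hline
A_1&\alpha&\alpha&\ell_{D^+},\ \ell_{D^-}&1&\\
A_n,\ n\ge2&\alpha_1+\dots+\alpha_n&\alpha_1,\alpha_n&\alpha_1^\vee,\ \alpha_n^\vee&1&\\
B_n,\ n\ge2&\alpha_1+\dots+\alpha_n&\alpha_1,\alpha_n&\alpha_1^\vee,\ \alpha_n^\vee&2&3\\
C_n,\ n\ge3&\alpha_1+2\alpha_2+\dots+2\alpha_{n-1}+\alpha_n&\alpha_1,\alpha_2&\alpha_2^\vee,\ \alpha_1^\vee&2&4\\
G_2&\alpha_1+\alpha_2&\alpha_1,\alpha_2&\alpha_2^\vee,\ \alpha_1^\vee&3&5\\ \hline
\end{array}
\]
One-colored roots:
\[
\begin{array}{|l|l|c|c|}\hline
\supp\sigma&\sigma&S_\sigma&\\ \hline\hline
A_1&2\alpha&\alpha&\\
A_1\times A_1&\alpha+\alpha'&\alpha,\alpha'&\\
B_n,\ n\ge2&2\alpha_1+\dots+2\alpha_n&\alpha_1&\\
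C_n,\ n\ge3&\alpha_1+2\alpha_2+\dots+2\alpha_{n-1}+\alpha_n&\alpha_2&\\
D_n,\ n\ge3&2\alpha_1+\dots+2\alpha_{n-2}+\alpha_{n-1}+\alpha_n&\alpha_1&\\
F_4&\alpha_1+2\alpha_2+3\alpha_3+2\alpha_4&\alpha_4&\\
B_3&\alpha_1+2\alpha_2+3\alpha_3&\alpha_3&1\\
G_2&4\alpha_1+2\alpha_2&\alpha_1&2\\ \hline
\end{array}
\]

\begin{center}{\bf Table 3:} Irreducible polar multiplicity free modules, up to scalars and duality\end{center}
\[
\begin{array}{|l|l|c|l|}\hline
\text{semisimple part}&\text{module}&k&\text{type of the }\tau_j\\ \hline\hline
\mf{su}(n)\ (n\geq1),\ \mf{sp}(n)&\C^n,\ \C^{2n}&1&\\
\mf{so}(n),\ n\ge5&\C^n&2&B\text{ or }D\\
\mf g_2,\ \mf{spin}(7)&\C^7,\ \C^8&2&G_2,\ B_3\\
\mf{su}(n)&S^2\C^n&n&A_1\\
\mf{su}(n)&\Lambda^2\C^n&[n/2]&D_3\\
\mf{su}(n)+\mf{su}(n')&\C^n\otimes\C^{n'}&\min(n,n')&A_1\times A_1\\
\mf{spin}(10)&\C^{16}&2&D_4\\
\mf e_6&\C^{27}&3&D_5\\ \hline
\end{array}
\]
Here $k$ is the length of the block, and the types refer to the one-colored part of Table 2.

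\end{document}
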